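# A short proof of the Goldstein–Hajłasz theorem on the degree of Orlicz–Sobolev maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstein and Hajłasz proved that, for Orlicz–Sobolev spaces slightly larger than $W^{1,n}$, the degree of maps between closed oriented $n$-manifolds is continuous exactly when the universal cover of the target is not a rational homology sphere. We give a short proof from textbook facts. The main observation is that smooth maps are dense by ordinary convolution, provided one convolves along a suitable sequence of scales. The degrees of two nearby smooth maps are then compared by exchanging one map for the other, one coordinate ball at a time.

## 1. Introduction

Let $M$ and $N$ be smooth, closed, connected, oriented Riemannian manifolds of dimension $n\ge2$, with $N$ isometrically embedded in $\mathbb R^\nu$. Write $\widetilde N$ for the universal cover of $N$. An $n$-manifold is a *rational homology sphere* if it has the rational homology, or equivalently the de Rham cohomology, of $S^n$.

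Let $P:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $P(0)=0$. Consider the following conditions.

- **(P1)** $P(2t)\le KP(t)$ for some $K$ and all $t\ge0$.
- **(P2)** $\int_1^\infty P(t)\,t^{-n-1}\,dt=\infty$.
- **(P3)** $t^{-p}P(t)$ is nondecreasing for some $p>n-1$.
- **(P4)** $P(t)=o(t^n)$ as $t\to\infty$.

The model case is $P(t)=t^n/\log(e+t)$. The space $W^{1,P}(M,N)$ consists of the maps $u\in W^{1,1}(M,\mathbb R^\nu)$ with $u\in N$ almost everywhere and $\int_M P(|Du|)<\infty$. Its metric comes from the norm $\|u\|_{1,P}=\|u\|_{L^1}+\|Du\|_{L^P}$, where $L^P$ carries the Luxemburg norm.

**Theorem** (Goldstein–Hajłasz [GH12, Theorem 1.1]). *Assume (P1)–(P4).*

*(a) If $\widetilde N$ is not a rational homology sphere, the degree of smooth maps has a unique continuous extension to $W^{1,P}(M,N)$, and this extension is integer valued.*

*(b) If $\widetilde N$ is a rational homology sphere, there are smooth maps $M\to N$ of a fixed positive degree that converge in $W^{1,P}$ to a constant. Hence no continuous extension exists.*

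### Earlier work

Following [GISS], Hajłasz, Iwaniec, Malý and Onninen [HIMO] proved (a) when $N$ itself is not a rational homology sphere, and (b) when $N=S^n$. The simplest proof of the full theorem that I know is that of [GH12], with its density input replaced by the later proof in [GH19]. It rests on three results.

1. *Density of smooth maps.* This was proved in [HIMO] using webs on which the map has small oscillation, a method extended in [CC] and [ADP]. The much shorter proof in [GH19, §4] uses the maximal function theorem, a pointwise Sobolev inequality and Lipschitz extension to construct Lipschitz approximations, and then smooths those.
2. *White's theorem* [W]. Smooth maps close to a given $W^{1,p}$ map are homotopic on the $\lfloor p\rfloor$-skeleton of a triangulation. In [GH12] this is followed by a summation of Jacobians over simplices and a cancellation over their faces.
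3. *Serre's Hurewicz theorem modulo finite groups* [S53]. Klaus and Kreck [KK] gave a quick proof of the rational version.

### What is new

We keep the outline of [GH12] but assume none of these three results.

**Density needs only convolution** (Lemma 1). The Schoen–Uhlenbeck argument [SU] for $W^{1,n}$, which mollifies and then projects onto $N$, still works in $W^{1,P}$ along a sequence of scales depending on the map. This removes the webs, the maximal function and the intermediate Lipschitz approximation. It also proves density under (P1) and (P2) alone. To my knowledge, both this proof and this generality are new.

**White's theorem and triangulations are unnecessary** (Lemmas 2 and 3). We apply the standard Fubini–Morrey slicing argument to the difference of two smooth maps, and then exchange the maps on overlapping coordinate balls. This gives a stronger form of (a): there is a single $\varepsilon>0$ such that any two maps at distance less than $\varepsilon$ have the same degree.

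The topological step (Lemma 4) and the rescaling in (b) are classical. I claim no novelty for them and include their proofs. The proof of the theorem occupies Sections 2–5. Section 6 contains complements.

### Conventions

We use the Poincaré and Morrey inequalities and basic algebraic topology [H]. Under (P1), $v_k\to0$ in $L^P$ if and only if $\int P(|v_k|)\to0$. Dominated convergence and convergence of mollifications then hold in $L^P$ as they do in $L^p$ (see [AF, Chapter 8]). The letter $C$ denotes constants that may change from line to line.

Fix $\delta>0$ and a smooth compactly supported map $\Pi:\mathbb R^\nu\to\mathbb R^\nu$ that equals the nearest point projection onto $N$ on $\{\operatorname{dist}(\cdot,N)\le\delta\}$.

## 2. Density by convolution

For small $r>0$, define $A_ru$ by convolving $u$ at scale $r$ in finitely many charts and combining the results with a fixed partition of unity. Choose the mollifier nonnegative and with sufficiently small support. Then $A_ru(x)$ is the average of $u$ against a probability density that is supported in the geodesic ball $B=B(x,r)$ and bounded by $Cr^{-n}$. For $u\in W^{1,P}$, the maps $A_ru$ are smooth and converge to $u$ almost everywhere and in $W^{1,P}$ as $r\to0$.

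If $u$ takes values in $N$, then $\operatorname{dist}(A_ru(x),N)\le|A_ru(x)-u(z)|$ for almost every $z$. Averaging over $z\in B$ and applying the Poincaré inequality gives the estimate of Schoen and Uhlenbeck:

$$
\operatorname{dist}(A_ru(x),N)\le \frac{C}{r^{2n}}\int_B\int_B|u(y)-u(z)|\,dy\,dz\le Cr^{1-n}\int_{B(x,r)}|Du|. \tag{1}
$$

**Lemma 1.** *Under (P1) and (P2), $C^\infty(M,N)$ is dense in $W^{1,P}(M,N)$.*

*Proof.* Let $u\in W^{1,P}(M,N)$ and put $F(t)=\int_M(|Du|-t)_+$. Since $|Du|\le t+(|Du|-t)_+$, estimate (1) gives

$$
\sup_{M}\operatorname{dist}(A_ru,N)\le C_0\big(rt+r^{1-n}F(t)\big)\qquad\text{for all }t>0. \tag{2}
$$

We claim that

$$
\liminf_{t\to\infty}\,t^{n-1}F(t)=0. \tag{3}
$$

Let $\mu$ be the nonnegative measure $P''$ on $(1,\infty)$, and let $Q(s)=\int(s-t)_+\,d\mu(t)$. By Taylor's formula, $0\le Q\le P$, and $P-Q$ is affine on $[1,\infty)$. As $n\ge2$, the function $Q$ also satisfies (P2). Tonelli's theorem gives

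$$
\int F\,d\mu=\int_MQ(|Du|)<\infty,
\qquad
\int t^{1-n}\,d\mu(t)=n(n-1)\int_1^\infty\frac{Q(s)}{s^{n+1}}\,ds=\infty .
$$

Since $\mu$ is finite on bounded sets, no bound $F(t)\ge ct^{1-n}$ with $c>0$ can hold for all large $t$. This proves (3).

Choose $t_k\to\infty$ with $t_k^{n-1}F(t_k)\to0$. Put $r_k=\delta/(2C_0t_k)$ and $v_k=A_{r_k}u$. With $r=r_k$ and $t=t_k$, the right side of (2) tends to $\delta/2$. Hence $\Pi\circ v_k\in C^\infty(M,N)$ for large $k$.

Since $u=\Pi\circ u$, we have $\Pi\circ v_k\to u$ in $L^1$, and

$$
D(\Pi\circ v_k)-Du=D\Pi(v_k)\,(Dv_k-Du)+\big(D\Pi(v_k)-D\Pi(u)\big)Du .
$$

The first term tends to zero in $L^P$ because $D\Pi$ is bounded. The second does so by dominated convergence. ∎

Estimate (3) is a variant of [HIMO, Proposition 4.7], which assumes (P3). The Schoen–Uhlenbeck estimate is also combined with a truncation in [VS], in the study of equi-integrable sequences.

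## 3. Nearby smooth maps have the same degree

Consider the following property of $N$.

- **(Z)** Every continuous map $S^n\to N$ has degree zero.

Fix positively oriented charts $\phi_1,\dots,\phi_m:\{|x|<3\}\to M$ such that the images of $\{|x|<1\}$ cover $M$. For any radii $s_1,\dots,s_m\in(1,2)$, the closed balls $B_i=\phi_i(\{|x|\le s_i\})$ cover $M$. Put
$$\Sigma=\partial B_1\cup\dots\cup\partial B_m .$$
It will not matter how these spheres intersect.

**Lemma 2.** *Assume (Z). Continuous maps $f,g:M\to N$ that agree on $\Sigma$ have the same degree.*

*Proof.* Let $h_j=g$ on $B_1\cup\dots\cup B_j$ and $h_j=f$ elsewhere. This map is continuous, because the boundary of the union lies in $\Sigma$. Also $h_0=f$ and $h_m=g$.

The maps $h_j$ and $h_{j-1}$ agree outside the interior of $B_j$. Their restrictions to $B_j$, placed on the two hemispheres, therefore form a continuous map $\sigma_j:S^n\to N$. Represent $[M]$ as the sum of a chain $b$ in $B_j$ and a chain in $M\setminus\operatorname{int}B_j$. The two maps agree on the second chain, so

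$$
(\deg h_j-\deg h_{j-1})[N]=\big[(h_j)_\#b-(h_{j-1})_\#b\big]=(\deg\sigma_j)[N]=0. \qquad ∎
$$

**Lemma 3.** *Assume (Z) and let $p>n-1$. There is $\varepsilon>0$ such that any smooth maps $f,g:M\to N$ with $\|f-g\|_{W^{1,p}}<\varepsilon$ have the same degree.*

*Proof.* Since $p>n-1$, Morrey's inequality gives $W^{1,p}(S^{n-1})\subset L^\infty(S^{n-1})$. Apply it on each sphere $\{|x|=s\}$ and integrate in $s$:

$$
\int_1^2\max_{|x|=s}\big|(f-g)(\phi_i(x))\big|^p\,ds\le C\|f-g\|_{W^{1,p}}^p .
$$

If $C\varepsilon^p\le\delta^p$, we can thus choose the radii $s_i$ so that $|f-g|\le\delta$ on $\Sigma$.

Let $T$ be the radial retraction of $\mathbb R^\nu$ onto $\{|z|\le\delta\}$. Then
$$\Pi\big(g+\tau\,T(f-g)\big),\qquad 0\le\tau\le1,$$
is a homotopy in $N$ from $g$ to a map that equals $f$ on $\Sigma$. Apply Lemma 2. ∎

## 4. Spheres of nonzero degree

The next lemma is [GH12, Theorem 2.1]. We prove it by the Cartan–Serre–Whitehead method of killing homotopy groups (compare [KK]). We use two standard facts.

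- **(H)** The classical Hurewicz theorem: if $X$ is $(j-1)$-connected and $j\ge2$, then $\pi_j(X)\to H_j(X;\mathbb Z)$ is an isomorphism [H, Theorem 4.37].
- **(F)** Call a space *acyclic* if it has the rational homology of a point. A fibration with simply connected base and acyclic fibre induces an isomorphism in rational homology. This is the case in which the Leray–Serre spectral sequence [S51] has a single row.

**Lemma 4.** *Property (Z) fails if and only if $\widetilde N$ is a rational homology sphere.*

*Proof.* Suppose that some map $S^n\to N$ has nonzero degree. It lifts to $\sigma:S^n\to\widetilde N$, and $\sigma_*[S^n]\ne0$ in $H_n(\widetilde N;\mathbb Q)$. So $\widetilde N$ is compact and $\deg\sigma\ne0$. If $0<j<n$ and $0\ne a\in H^j(\widetilde N;\mathbb Q)$, Poincaré duality gives $b\in H^{n-j}(\widetilde N;\mathbb Q)$ with $a\smile b\ne0$. Then $\sigma^*a\smile\sigma^*b\ne0$, contradicting $H^j(S^n;\mathbb Q)=0$. Thus $\widetilde N$ is a rational homology sphere.

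For the converse, first note that $K(A,j)$ is acyclic for every torsion abelian group $A$ and every $j\ge1$. For $j=1$ and finite $A$, this follows from the transfer for the contractible universal cover. It follows for all torsion $A$ because group homology commutes with directed unions. For higher $j$, use induction and apply (F) to the path fibration over $K(A,j)$, which has contractible total space and fibre $K(A,j-1)$.

Now let $\widetilde N$ be a rational homology sphere. For $j=2,\dots,n$ we construct a $(j-1)$-connected CW complex $X_j$ and a rational homology isomorphism $X_j\to\widetilde N$. Start with $X_2=\widetilde N$.

Given $X_j$ with $j<n$, the group $A=\pi_j(X_j)\cong H_j(X_j;\mathbb Z)$ is torsion, since $H_j(\widetilde N;\mathbb Q)=0$. Attaching cells to kill the higher homotopy groups gives a map $X_j\to K(A,j)$ that is an isomorphism on $\pi_j$. Its homotopy fibre $Y$ is therefore $j$-connected. The projection $Y\to X_j$ is a fibration with acyclic fibre $K(A,j-1)$, so it is a rational homology isomorphism by (F). Let $X_{j+1}$ be a CW approximation of $Y$.

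Finally, $H_n(X_n;\mathbb Q)\cong\mathbb Q$, so by (H) some map $S^n\to X_n$ is nonzero on $H_n(\,\cdot\,;\mathbb Q)$. As $H_n(\widetilde N;\mathbb Q)\neq0$, the manifold $\widetilde N$ is compact, and the covering $\widetilde N\to N$ has nonzero degree. Hence so does the composite $S^n\to X_n\to\widetilde N\to N$. ∎

## 5. Proof of the theorem

**(a)** By Lemma 4, property (Z) holds. By (P3), $P(t)\ge P(1)t^p$ for $t\ge1$. With the Poincaré inequality, this gives $\|w\|_{W^{1,p}}\le C\|w\|_{1,P}$. By Lemma 3 there is therefore $\varepsilon>0$ such that smooth maps at $W^{1,P}$ distance less than $\varepsilon$ have the same degree.

For $u\in W^{1,P}(M,N)$, define $\deg u$ to be the common degree of the smooth maps at distance less than $\varepsilon/2$ from $u$. Such maps exist by Lemma 1, and the definition extends the usual degree. If $\|u-v\|_{1,P}<\varepsilon$, then sufficiently close smooth approximations of $u$ and $v$ are also less than $\varepsilon$ apart, so $\deg u=\deg v$. The extension is thus continuous and integer valued. It is unique by Lemma 1.

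**(b)** Lemma 4 gives a map $S^n\to N$ of degree $d\neq0$. After a reflection, if necessary, and a homotopy, we may assume that $d>0$ and that the map is smooth and equal to a constant $y_0$ on a hemisphere. In oriented stereographic coordinates it is a smooth map $v:\mathbb R^n\to N$ with $v(x)=y_0$ for $|x|\ge1$.

Define $u_k(\phi_1(x))=v(kx)$ for $|x|\le1$, and $u_k=y_0$ elsewhere on $M$. Each $u_k$ is smooth and has degree $d$. Moreover $|Du_k|\le Ck$, and $u_k=y_0$ outside a coordinate ball of volume at most $Ck^{-n}$. By (P4),

$$
\int_M|u_k-y_0|+\int_MP(|Du_k|)\le Ck^{-n}\big(1+P(Ck)\big)\longrightarrow0 .
$$

Hence $u_k\to y_0$ in $W^{1,P}$. ∎

## 6. Complements

Nothing in this section is needed for the theorem.

### The endpoint exponent

Estimate (1) also handles $p=n-1$, where Morrey's inequality fails for $n\geq3$. The use of mollification as a homotopy follows Brezis and Nirenberg [BN].

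**Proposition 5.** *Assume (Z). Every $u\in W^{1,n-1}(M,N)$ has a neighbourhood in which all smooth maps have the same degree.*

*Proof.* Put $q=n-1$. If the statement fails, there are smooth maps $f_k,g_k\to u$ in $W^{1,q}$ with $\deg f_k\ne\deg g_k$. After passing to a subsequence, $|Df_k|,|Dg_k|\le G$ for some $G\in L^q(M)$. For $\ell\in\mathbb N$, put
$$a_{i,\ell}(s)=\int_{|x|=s}(G\circ\phi_i-\ell)_+^q .$$
Choose $s_i\in(1,2)$ to be a Lebesgue point of every $a_{i,\ell}$, with $a_{i,\ell}(s_i)\to0$ as $\ell\to\infty$. Almost every radius has these properties. For $x\in\partial B_i$ and small $r$, Hölder's inequality gives

$$
r^{1-n}\int_{B(x,r)}G\le Cr\ell+C\Big(\frac1r\int_{s_i-Cr}^{s_i+Cr}a_{i,\ell}(s)\,ds\Big)^{1/q}.
$$

Letting $r\to0$ and then $\ell\to\infty$ shows that the left side tends to zero uniformly on $\Sigma$.

By (1), there is $r_0>0$ such that $A_rf_k$ and $A_rg_k$ are within $\delta/2$ of $N$ on $\Sigma$, for all $k$ and all $r\le r_0$. For large $k$ we also have $|A_{r_0}f_k-A_{r_0}g_k|<\delta/2$. Join $g_k$ to $A_{r_0}g_k$ by mollification, then to $A_{r_0}f_k$ linearly, and then to $f_k$ by mollification. Applying $\Pi$ gives a homotopy in $N$ from $g_k|_\Sigma$ to $f_k|_\Sigma$.

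By Borsuk's homotopy extension theorem, a homotopy from a closed subset of $M$ into $N$ extends to $M$ with any prescribed extension of its initial map. So $g_k$ is homotopic to a map that equals $f_k$ on $\Sigma$. This contradicts Lemma 2. ∎

Together with Lemma 4 and the maps in (b), this proves the same criterion on the closure $H^{1,p}(M,N)$ of the smooth maps in $W^{1,p}$, for $n-1\le p<n$ [GH12, Theorem 1.5].

Since Lemma 1 does not use (P3), it also shows that **the theorem remains true with (P3) weakened to**

$$
\liminf_{t\to\infty}P(t)/t^{n-1}>0 .
$$

For general $M$ and $N$, this condition cannot be weakened further. Suppose that (P1) holds and $P(t_k)/t_k^{n-1}\to0$ for some $t_k\to\infty$. Take $M=N=S^1\times S^{n-1}$, whose universal cover is noncompact. Let $w_k:S^{n-1}\to S^{n-1}$ be maps of degree one concentrated at scale $1/t_k$, as in (b). Then the maps $\mathrm{id}\times w_k$ have degree one and converge in $W^{1,P}$ to $\mathrm{id}\times\mathrm{const}$, which has degree zero.

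### Homotopy classes

Drop the orientations, allow $N$ to have any dimension, and replace (Z) by $\pi_n(N)=0$. Lemma 1 is unaffected. In Lemma 2 each $\sigma_j$ is null-homotopic, so $h_{j-1}$ and $h_j$ are homotopic relative to the complement of $\operatorname{int}B_j$. Lemmas 2 and 3 and Proposition 5 therefore hold with "are homotopic" in place of "have the same degree".

If instead $\pi_n(N)\ne0$ and $M=S^n$, the rescaling in (b) gives homotopically nontrivial maps that converge to a constant. This recovers [GH12, Theorem 1.3] and the $H^{1,p}$ statement of [GH12, Theorem 1.4].

### Dimension four

For $n=4$, case (b) occurs exactly when $N$ is homeomorphic to $S^4$. We recall the argument of [GH12] for the nontrivial direction. In case (b), the duality argument of Lemma 4 shows that $N$ is also a rational homology sphere. Hence $\chi(N)=\chi(\widetilde N)=2$, and $N$ is simply connected. Then $H_1(N;\mathbb Z)=H_3(N;\mathbb Z)=0$, and $H_2(N;\mathbb Z)$ is free of rank zero. So $N$ is a homotopy sphere, and it is homeomorphic to $S^4$ by Freedman's theorem [Fr].
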